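\documentclass[onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{informal}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\RL}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\def\phi{\varphi}

\begin{document}
\title{A short proof of the rearrangement bound for\\ R\'enyi entropies of sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang and Madiman showed that no R\'enyi entropy of a sum of independent random vectors increases when the
densities of the summands are replaced by their symmetric decreasing rearrangements. Their proofs rest on the
Rogers-Brascamp-Lieb-Luttinger inequality. A short proof from first principles is given here, for every order,
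every dimension and any number of summands. On the line, an exact identity merges two summands into one.
A finite descent then carries the result to higher dimensions. The proof quotes no rearrangement inequality, and uses neither the
Brunn-Minkowski inequality, nor approximation by unions of intervals, nor compactness.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Symmetrizing the summands is a basic way to bound the entropy of a sum from below. For a set $A\subset\RL^n$ of finite volume $|A|$, let $A^*$
be the open ball centered at the origin with the same volume (empty if $|A|=0$). The symmetric decreasing rearrangement of a
probability density $f$ is
\begin{equation}\label{eq:def}
f^*(x)=\int_0^\infty \I_{\{f>t\}^*}(x)\,dt ,
\end{equation}
and it is again a density, by Tonelli's theorem. The R\'enyi entropy of order $p\in(0,1)\cup(1,\infty)$ is
\[
h_p(f)=\frac{1}{1-p}\log\int f^p\,dx .
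\]
The remaining orders are $h_0(f)=\log|\{f>0\}|$, $h_\infty(f)=-\log\|f\|_\infty$, and the Shannon entropy
$h_1(f)=-\int f\log f\,dx$.

The purpose of this note is to give a simple proof of the following theorem of Wang and Madiman \cite{WM14}.

\begin{informal}
Let $f_1,\dots,f_k$ be probability densities on $\RL^n$. Then
\[
h_p(f_1\star\cdots\star f_k)\geq h_p(f_1^*\star\cdots\star f_k^*)
\]
for every $p\in[0,\infty]$, where for $p=1$ both sides are assumed to be well defined.
\end{informal}

At no extra cost we obtain the more general form given in \cite[Theorem VII.4]{WM14}.

\begin{thm}\label{thm:convex}
Let $\phi:[0,\infty)\to\RL$ be convex and continuous at $0$, with $\phi(0)=0$. For probability densities $f_1,\dots,f_k$ on $\RL^n$,
\[
\int\phi(f_1\star\cdots\star f_k)\,dx\leq\int\phi(f_1^*\star\cdots\star f_k^*)\,dx
\]
whenever both integrals are well defined.
\end{thm}

The difficulty in both statements lies in an inequality for sets. For $k\geq1$ and a tuple $\bA=(A_0,A_1,\dots,A_k)$ of subsets of $\RL^n$, put
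\[
\Lambda(\bA)=\big|\{(x_1,\dots,x_k)\in A_1\times\cdots\times A_k:\ x_1+\cdots+x_k\in A_0\}\big|
=\int_{A_0}\I_{A_1}\star\cdots\star\I_{A_k}\,dx .
\]

\begin{thm}\label{thm:sets}
If $A_0,\dots,A_k\subset\RL^n$ have finite volume, then $\Lambda(A_0,\dots,A_k)\leq\Lambda(A_0^*,\dots,A_k^*)$.
\end{thm}

For $k=2$ this is the inequality of Riesz \cite{Rie30} and Sobolev \cite{Sob38}. For general $k$ it is a case of the inequality of
Rogers \cite{Rog57} and of Brascamp, Lieb and Luttinger \cite{BLL74}. Both proofs in \cite{WM14} quote it, and that paper
also shows that it is equivalent to the Main Theorem. We therefore prove it here in full.

Let us compare with the standard proof \cite{BLL74}; for $k=2$ see also \cite[Chapter 3]{LL01} and \cite{Bur09}.
On the line, the sets are approximated by finite unions of intervals. The intervals slide toward the origin and are merged when they collide,
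and in \cite{BLL74} the Brunn-Minkowski inequality shows that the integral does not decrease along the way. In higher dimensions, one constructs a sequence
of Steiner symmetrizations, extracts a limit by compactness, and identifies the limit as a ball.
We keep the classical division into these two stages, and replace the work in each by one short lemma.
\begin{enumerate}
\item On the line, $\I_A\star\I_B$ is a superposition of indicator functions of explicit sets, and the construction of these sets commutes with
rearrangement (Lemma~\ref{lem:hook}). Each use of this identity removes one summand, so that Theorem~\ref{thm:sets} reduces to
$|A_0\cap A_1|\leq\min(|A_0|,|A_1|)$.
\item In $\RL^n$, after a normalization, a suitable Steiner symmetrization lowers $|A\setminus A^*|$ by at least its square (Lemma~\ref{lem:drop}).
A counterexample to Theorem~\ref{thm:sets} would then make a volume negative in finitely many steps.
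\end{enumerate}

Both lemmas have close ancestors. Lemma~\ref{lem:hook} is a continuous version of the symmetric chain decomposition of a product of two chains,
due to de Bruijn, van Ebbenhorst Tengbergen and Kruyswijk \cite{BTK51}. It is also a differentiated form of Riesz's device of truncating two sets from
opposite ends, which already gives a short proof when $n=1$ and $k=2$ (see \cite{Rie30} and \cite[Section 10]{Chr13}).
Sperner theory has been applied to sums of random variables since Erd\H{o}s \cite{Erd45}; see Leader and Radcliffe \cite{LR94},
and especially Madiman, Wang and Woo \cite{MWW19}, who derive from it an analogue of Theorem~\ref{thm:sets} on the integers.
A related continuous Sperner theorem is proved by discretization in \cite{MPV19}. We have not seen the identity of Lemma~\ref{lem:hook}
used to prove Theorem~\ref{thm:sets}.

As for Lemma~\ref{lem:drop}, the greedy choice of symmetrizations goes back to Carath\'eodory and Study \cite{CS09}. Directions leading from
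$A^*\setminus A$ to $A\setminus A^*$ are used, together with compactness, in \cite{BLL74, LL01, Vol09}. The closest result is that of Burchard and
Fortier \cite{BF13}, who obtain a rate of convergence for random polarizations, and hence for Steiner symmetrizations, from a quadratic estimate of the same kind.
Our lemma is a variant of theirs in which translations replace reflections. Finally, the passage from sets to convex functions is
the majorization argument of Hardy, Littlewood and P\'olya \cite{HLP29}, as in the second proof in \cite{WM14}.

Section~\ref{sec:line} proves Theorem~\ref{thm:sets} on the line, and Section~\ref{sec:space} proves it in general.
Section~\ref{sec:pf} deduces Theorem~\ref{thm:convex} and the Main Theorem.

We use the following \textbf{notation and conventions}.
\begin{enumerate}
\item All sets and functions are Borel. This loses nothing, since modifying $f_i$ on a null set changes neither $f_i^*$ nor any entropy above.
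\item $|A|$ is Lebesgue measure in the relevant dimension, $\|x\|$ is the Euclidean norm, and $t_+=\max(t,0)$.
\item $\I_A$ is the indicator function of $A$, and $\star$ is convolution.
\item Operations on tuples act on each entry; for example, $\bA^*=(A_0^*,\dots,A_k^*)$.
\item An integral is well defined if the positive or the negative part of the integrand is integrable.
\end{enumerate}

\section{Rearrangement on the line}
\label{sec:line}

We begin with the identity that merges two summands.

\begin{lem}\label{lem:hook}
To each pair of bounded sets $A,B\subset\RL$ with $m=\min(|A|,|B|)>0$ one can assign bounded sets $H_r=H_r(A,B)$, $0<r<m$, so that
\begin{equation}\label{eq:hook}
\int_A\int_B w(x+y)\,dy\,dx=\int_0^m\int_{H_r}w(z)\,dz\,dr\qquad\text{for every } w\geq0,
\end{equation}
and $H_r(A,B)^*=H_r(A^*,B^*)$.
\end{lem}

\begin{proof}
Let $a=|A|$ and $b=|B|$. We traverse $A$ from the left and $B$ from the right, setting
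\[
x_s=\min\{x:|A\cap(-\infty,x]|\geq s\},\qquad y_t=\max\{y:|B\cap[y,\infty)|\geq t\}
\]
for $0<s<a$ and $0<t<b$. The function $F(x)=|A\cap(-\infty,x]|$ is continuous and nondecreasing, so $F(x_s)=s$, and $x_s\leq x$ if and only if $s\leq F(x)$.
Hence $s\mapsto x_s$ carries Lebesgue measure on $(0,a)$ to Lebesgue measure on $A$, and Lebesgue measure on $(r,a)$ to Lebesgue measure on
$A_r=A\cap(x_r,\infty)$. Indeed, the distribution functions agree: they are $F$ in the first case and $(F-r)_+$ in the second.
In the same way, $t\mapsto y_t$ carries $(0,b)$ to $B$ and $(r,b)$ to $B_r=B\cap(-\infty,y_r]$. Define
\[
H_r=(x_r+B_r)\cup(A_r+y_r).
\]
The first piece lies in $(-\infty,x_r+y_r]$ and the second in $(x_r+y_r,\infty)$, so the two are disjoint.

Now slice the rectangle $(0,a)\times(0,b)$ according to the value $r$ of $\min(s,t)$:
\begin{align*}
\int_A\int_B w(x+y)\,dy\,dx&=\int_0^a\int_0^b w(x_s+y_t)\,dt\,ds\\
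&=\int_0^m\bigg[\int_r^b w(x_r+y_t)\,dt+\int_r^a w(x_s+y_r)\,ds\bigg]dr .
\end{align*}
The two inner integrals are the integrals of $w$ over the two pieces of $H_r$. This proves \eqref{eq:hook}.

Disjointness also gives $|H_r|=a+b-2r$. For the centered intervals $A^*$ and $B^*$ we have $x_r=r-\frac a2$ and $y_r=\frac b2-r$, so
\[
H_r(A^*,B^*)=\Big(r-\tfrac{a+b}{2},\,\tfrac{b-a}{2}\Big]\cup\Big(\tfrac{b-a}{2},\,\tfrac{a+b}{2}-r\Big).
\]
This is the centered open interval of length $a+b-2r$, which is $H_r(A,B)^*$.
\end{proof}

\begin{prop}\label{prop:line}
Theorem~\ref{thm:sets} holds for bounded subsets of $\RL$.
\end{prop}

\begin{proof}
We use induction on $k$. For $k=1$,
\[
\Lambda(A_0,A_1)=|A_0\cap A_1|\leq\min(|A_0|,|A_1|)=\Lambda(A_0^*,A_1^*).
\]
Let $k\geq2$. We may assume that $m=\min(|A_1|,|A_2|)>0$, since otherwise $\Lambda(\bA)=0$. Apply \eqref{eq:hook} to $A_1,A_2$ with
\[
w(z)=\int_{A_3\times\cdots\times A_k}\I_{A_0}(z+x_3+\cdots+x_k)\,dx_3\cdots dx_k
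\]
(so $w=\I_{A_0}$ when $k=2$), and do the same for the rearranged sets. The induction hypothesis gives
\begin{align*}
\Lambda(\bA)&=\int_0^m\Lambda\big(A_0,H_r(A_1,A_2),A_3,\dots,A_k\big)\,dr\\
&\leq\int_0^m\Lambda\big(A_0^*,H_r(A_1^*,A_2^*),A_3^*,\dots,A_k^*\big)\,dr=\Lambda(\bA^*). \qedhere
\end{align*}
\end{proof}

\section{From the line to higher dimensions}
\label{sec:space}

Let $n\geq2$, and let $K\subset\RL^n$ be the centered open ball normalized by $|2K|=1$. For $A\subset K$, write
\[
\delta(A)=|A\setminus A^*|=|A^*\setminus A| .
\]
Given a unit vector $\theta$, the section of $A$ over $z\in\theta^\perp$ is $A[z]=\{s\in\RL:z+s\theta\in A\}$. The Steiner symmetral
\[
S_\theta A=\big\{z+s\theta:\ z\in\theta^\perp,\ |s|<\tfrac12|A[z]|\big\}
\]
has sections $A[z]^*$. By Fubini's theorem it is a Borel set of volume $|A|$, so $(S_\theta A)^*=A^*$. The sections of $K$ are centered open intervals,
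so $S_\theta A\subset K$.

We first record how $\Lambda$ interacts with $S_\theta$ and with $\delta$.

\begin{lem}\label{lem:easy}
If $A_0,\dots,A_k\subset K$, then for every $\theta$,
\[
\Lambda(\bA)\leq\Lambda(S_\theta\bA)\qquad\text{and}\qquad \Lambda(\bA)\leq\Lambda(\bA^*)+\sum_{i=0}^k\delta(A_i).
\]
\end{lem}

\begin{proof}
Writing $x_i=z_i+s_i\theta$, we have
\[
\Lambda(\bA)=\int_{(\theta^\perp)^k}\Lambda\big(A_0[z_1+\cdots+z_k],A_1[z_1],\dots,A_k[z_k]\big)\,dz_1\cdots dz_k .
\]
Proposition~\ref{prop:line}, applied to the integrand, gives the first inequality.

For the second, put $x_0=x_1+\cdots+x_k$. A point $(x_1,\dots,x_k)$ counted by $\Lambda(\bA)$ but not by $\Lambda(\bA^*)$ has
$x_i\in A_i\setminus A_i^*$ for some $i\in\{0,\dots,k\}$. For a given $i\geq1$, such points have volume at most $\delta(A_i)|K|^{k-1}\leq\delta(A_i)$.
The same bound holds for $i=0$, by the volume-preserving change of variables $(x_1,x_2,\dots,x_k)\mapsto(x_0,x_2,\dots,x_k)$.
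\end{proof}

The next lemma takes the place of compactness.

\begin{lem}\label{lem:drop}
Let $A\subset K$. Then $\delta(S_\theta A)\leq\delta(A)$ for every $\theta$, and $\delta(S_\theta A)\leq\delta(A)-\delta(A)^2$ for some $\theta$.
\end{lem}

\begin{proof}
Let $P=A\setminus A^*$ and $Q=A^*\setminus A$. Take any $v\neq0$, and let $\theta=v/\|v\|$. The sections of $S_\theta A$ and of $A^*$ over $z$ are
centered intervals, and the first length minus the second is $|P[z]|-|Q[z]|$. Therefore
\[
\big|(S_\theta A\setminus A^*)[z]\big|=|P[z]|-\min\big(|P[z]|,|Q[z]|\big)\leq|P[z]|-\big|(P\cap(Q+v))[z]\big| ,
\]
where we used that $(Q+v)[z]$ is a translate of $Q[z]$. Integrating over $z$ gives
\[
\delta(S_\theta A)\leq\delta(A)-|P\cap(Q+v)| ,
\]
which proves the first claim. Since $P-Q\subset2K$, Tonelli's theorem gives
\[
\int_{2K}|P\cap(Q+v)|\,dv=|P|\,|Q|=\delta(A)^2 .
\]
As $|2K|=1$, the integrand is at least $\delta(A)^2$ for some $v\neq0$. This proves the second claim.
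\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
It is enough to treat bounded sets. Indeed, intersecting every $A_i$ with the centered ball of radius $R$ does not increase the right side,
and the left side is recovered as $R\to\infty$ by monotone convergence. The case $n=1$ is then Proposition~\ref{prop:line}.
For $n\geq2$, a dilation multiplies both sides by the same factor, so we may assume that all the $A_i$ lie in $K$.

Suppose that $\varepsilon=\Lambda(\bA)-\Lambda(\bA^*)>0$. Let $\bB$ be any tuple obtained from $\bA$ by finitely many Steiner symmetrizations,
each applied to all $k+1$ sets at once. Then $\bB^*=\bA^*$, and Lemma~\ref{lem:easy} gives
\[
\sum_{i=0}^k\delta(B_i)\geq\Lambda(\bB)-\Lambda(\bA^*)\geq\varepsilon .
\]
So $\delta(B_i)\geq\varepsilon/(k+1)$ for some $i$. By Lemma~\ref{lem:drop}, one more symmetrization lowers this term by at least $\varepsilon^2/(k+1)^2$
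and raises none of the others. Repeating this step makes the sum negative after finitely many steps, which is absurd.
\end{proof}

\section{Proof of Main Theorem}
\label{sec:pf}

Throughout this section, $f=f_1\star\cdots\star f_k$ and $g=f_1^*\star\cdots\star f_k^*$. Both are probability densities.

\begin{lem}\label{lem:major}
For every $t>0$,
\begin{equation}\label{eq:major}
\int(f-t)_+\,dx\leq\int(g-t)_+\,dx\qquad\text{and}\qquad\int\min(f,t)\,dx\geq\int\min(g,t)\,dx .
\end{equation}
\end{lem}

\begin{proof}
The set $C=\{f>t\}$ has finite volume, as do the sets $\{f_i>s\}$ for $s>0$. Using $f_i=\int_0^\infty\I_{\{f_i>s\}}\,ds$, Theorem~\ref{thm:sets}
and \eqref{eq:def}, we get
\begin{align*}
\int_Cf\,dx&=\int_{(0,\infty)^k}\Lambda\big(C,\{f_1>s_1\},\dots,\{f_k>s_k\}\big)\,ds\\
&\leq\int_{(0,\infty)^k}\Lambda\big(C^*,\{f_1>s_1\}^*,\dots,\{f_k>s_k\}^*\big)\,ds=\int_{C^*}g\,dx .
\end{align*}
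Subtracting $t|C|=t|C^*|$ gives $\int(f-t)_+\,dx\leq\int_{C^*}(g-t)\,dx\leq\int(g-t)_+\,dx$. The second inequality follows because
$\min(u,t)=u-(u-t)_+$ and $\int f\,dx=\int g\,dx=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Let $\phi'_+$ be the right derivative of $\phi$, let $c=\phi'_+(1)$, and let $\mu$ be the nonnegative measure on $(0,\infty)$ with
$\mu((s,t])=\phi'_+(t)-\phi'_+(s)$ for $0<s<t$. Then $\phi'_+(s)$ equals $c+\mu((1,s])$ for $s\geq1$ and $c-\mu((s,1])$ for $s<1$.
Integrating over $0<s<u$, we find
\[
\phi(u)=cu+U(u)-V(u),\qquad U(u)=\int_{(1,\infty)}(u-t)_+\,\mu(dt),\qquad V(u)=\int_{(0,1]}\min(u,t)\,\mu(dt),
\]
with $U$ and $V$ finite. Integrating \eqref{eq:major} against $\mu$ gives
\begin{equation}\label{eq:UV}
\int U(f)\,dx\leq\int U(g)\,dx\qquad\text{and}\qquad\int V(f)\,dx\geq\int V(g)\,dx .
\end{equation}

It remains to check that these may be subtracted. Since $U$ vanishes on $[0,1]$ and $V$ is constant on $[1,\infty)$, we have $\min(U(u),V(u))\leq V(1)u$.
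Hence the positive and negative parts of $\phi(u)$ differ from $U(u)$ and $V(u)$, respectively, by at most $(|c|+V(1))u$.
So if $\int\phi(f)\,dx$ is well defined, then $\int U(f)\,dx$ and $\int V(f)\,dx$ are not both infinite, and
\[
\int\phi(f)\,dx=c+\int U(f)\,dx-\int V(f)\,dx .
\]
The same holds for $g$, and \eqref{eq:UV} completes the proof.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
For $0<p<1$, $p=1$ and $1<p<\infty$, apply Theorem~\ref{thm:convex} with $\phi(u)=-u^p$, $u\log u$ and $u^p$, respectively.
When $p\neq1$ the integrands have constant sign, so the integrals are always well defined.

For $p=0$, divide the second inequality in \eqref{eq:major} by $t$ and let $t\downarrow0$. Monotone convergence gives $|\{f>0\}|\geq|\{g>0\}|$.

For $p=\infty$ we may assume that $\|g\|_\infty<\infty$. The first inequality in \eqref{eq:major}, with $t=\|g\|_\infty$, then gives
$\|f\|_\infty\leq\|g\|_\infty$.
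\end{proof}

\begin{rmk}
Lemma~\ref{lem:hook} is specific to sums. The argument covers the convolution case of the Rogers-Brascamp-Lieb-Luttinger inequality, which is the case equivalent to
the Main Theorem. It does not address arbitrary systems of linear forms.
\end{rmk}

\end{document}
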